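\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Csym}{\mathcal{C}_{\operatorname{sym}}}
\newcommand{\Ssym}{S_{\operatorname{sym}}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Imaging with one two-photon state]{Imaging with one two-photon state: Uniqueness without geometric conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the density of a system of two-level atoms from two-photon intensity correlations, in a scalar model of quantum electrodynamics. Lassas, Nursultanov, Oksanen and Schotland proved uniqueness using infinitely many entangled states, under a geometric condition on the source, the detectors and the medium. We show that no geometric condition is needed, and that a single initial state, observed for an arbitrarily short time, suffices. The state does not depend on the medium, and it can be taken to be unentangled whenever the source region supports an unentangled state. The proof rests on the anti-locality of the half Laplacian.
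\end{abstract}

\maketitle

\section{Introduction}

An image is usually formed by light that has crossed the object on its way from a source to a detector. Uniqueness theorems for inverse problems often reflect this picture: they assume that enough rays pass through the medium, and they reduce the problem to the inversion of a ray transform. Lassas, Nursultanov, Oksanen and Schotland \cite{LNOS} proved a theorem of this kind for a quantum field interacting with two-level atoms. They showed that the correlations between two photodetectors determine the atomic density, provided that the apparatus is suitably placed and that all two-photon states in the source region can be prepared.

In this paper we remove both requirements. The source and the detectors may be placed anywhere, even inside the unknown medium, and one state is enough. In place of the propagation of singularities, we use the nonlocality of the photon Hamiltonian.

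\subsection{Model}
Let $n\geq2$. By a \emph{medium} we mean a triple $(g,\Omega,\rho)$ consisting of a coupling constant $g>0$, a transition frequency $\Omega\geq0$ and a non-negative density $\rho\in C_0^\infty(\R^n)$. Write $K=(-\Delta)^{1/2}$, and let $K_j$ denote this operator acting in the variable $x_j\in\R^n$. The model of Kraisler and Schotland \cite{KS1,KS2}, in the form used in \cite{LNOS}, is
\begin{equation}\label{model}
\begin{aligned}
i\partial_t\psi_2&=(K_1+K_2)\psi_2+\tfrac g2\big(\rho(x_1)\psi_1+\rho(x_2)\check\psi_1\big),\\
i\partial_t\psi_1&=(K_2+\Omega)\psi_1+2g\psi_2-2g\rho(x_2)a,\\
i\partial_ta&=2\Omega a+\tfrac g2\big(\check\psi_1-\psi_1\big),
\end{aligned}
\end{equation}
where $\check w(t,x_1,x_2)=w(t,x_2,x_1)$. The unknowns $\psi_2$, $\psi_1$ and $a$ are the amplitudes of two photons, of one excited atom and one photon, and of two excited atoms. At $t=0$ we prescribe
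\begin{equation}\label{initial}
\psi_2=f,\qquad \psi_1=a=0,
\end{equation}
with $f=\check f$. The state $f$ is \emph{unentangled} if it factorizes as $f=\phi\otimes\phi$, where $(\phi\otimes\psi)(x_1,x_2)=\phi(x_1)\psi(x_2)$.

\subsection{Inverse Problem}
The source region is an open set $S\subset\R^{2n}$, and the available states form the space
\[
\Csym(S)=\{f\in C_0^\infty(S):\ f=\check f\}.
\]
This space is non-zero exactly when the set $\Ssym=\{(y_1,y_2)\in S:(y_2,y_1)\in S\}$ is non-empty, which we assume throughout. A spatially resolved detector occupies a non-empty open set $W_1\subset\R^n$. An integrating detector is described by a non-negative function $\chi\in C_0^\infty(\R^n)$, $\chi\not\equiv0$. As in \cite{LNOS}, the measurement is
\begin{equation}\label{measurement}
\Lambda f(t,x_1)=\int_{\R^n}\chi(x_2)\,|\psi_2(t,x_1,x_2)|^2\,dx_2,\qquad t>0,\ x_1\in W_1.
\end{equation}
We ask whether such data determine $\rho$. They depend on $g$ and $\rho$ only through $V=g^2\rho$; see Section~\ref{sec:direct}. Objects associated with a second medium $(\tilde g,\tilde\Omega,\tilde\rho)$ are marked with a tilde.

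\subsection{Main Result}
Theorem~1.1 of \cite{LNOS} states that the whole map $\Lambda$ determines $\rho$ under the following assumptions. Every point of $\supp\rho$ lies on a segment from a fixed source point to the integrating detector. Each segment from this point to the integrating detector is matched by a segment of equal length that reaches $W_1$ without meeting $\supp\rho$. Finally, the travel times to the two detectors can be synchronized. Our main result makes none of these assumptions.

\begin{theorem}\label{thm:main}
There is a state $f\in\Csym(S)$, depending only on $S$, $W_1$ and $\chi$, with the following property. If two media satisfy
\begin{equation}\label{hyp}
\Lambda f(t,x)-\tilde\Lambda f(t,x)=O(t^8)\quad\text{as }t\downarrow0,\quad\text{for each }x\in W_1,
\end{equation}
then $g^2\rho=\tilde g^2\tilde\rho$ in $\R^n$. In particular, for any $T>0$ and known $g$, the restriction of $\Lambda f$ to $(0,T)\times W_1$ determines $\rho$.

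The state has the form $f=\phi\otimes\psi+\psi\otimes\phi$. If $S$ contains a point $(z,z)$, one can take $f=\phi\otimes\phi$, with $\phi$ given explicitly by \eqref{phi}.
\end{theorem}

The frequency $\Omega$ need not be known. The space $\Csym(S)$ contains a non-zero unentangled state exactly when $S$ contains a point $(z,z)$, as it does in the model configuration of \cite{LNOS}. Entanglement is described in \cite{LNOS} as necessary for their result. It is a feature of the sources used in their proof, but Theorem~\ref{thm:main} shows that uniqueness does not require it.

The same method applies to other sets of data. In the next theorem, part (a) dispenses with spatial resolution, part (b) uses only times near one travel time of light, and part (c) allows any unentangled state when the source and $W_1$ lie outside the medium. It is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:variants}
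Consider two media with the same $g$ and $\Omega$, and let $T>0$. Each of the following conditions implies $\rho=\tilde\rho$.
\begin{enumerate}
\item[(a)] There is a point $x_*\in W_1$ such that $\Lambda f(t,x_*)=\tilde\Lambda f(t,x_*)$ for all $t\in(0,T)$ and $f\in\Csym(S)$.
\item[(b)] $\Lambda f=\tilde\Lambda f$ on $I\times W_1$ for all $f\in\Csym(S)$, where $I\subset(0,\infty)$ is an open interval containing $|z-y_2|$ for some $(y_1,y_2)\in\Ssym$ and some $z$ with $\chi(z)>0$.
\item[(c)] $\Omega>0$, and $\Lambda(\phi\otimes\phi)=\tilde\Lambda(\phi\otimes\phi)$ on $(0,T)\times W_1$ for some non-zero $\phi\in C_0^\infty(\R^n)$ such that $W_1\cap\supp\phi=\varnothing$ and $\rho=\tilde\rho=0$ on $W_1\cup\supp\phi$.
\end{enumerate}
\end{theorem}

\subsection{Physical Considerations and Related Work}
A localized state of a Hamiltonian that is bounded below typically develops tails instantly \cite{Heg}. In \eqref{model} the tails reach the atoms, and the re-emitted field reaches the detectors, wherever these are placed. Theorem~\ref{thm:main} reads the density from this effect. It is a uniqueness theorem for the model, and we make no claim about stability. We do not know whether every non-zero state has the property in Theorem~\ref{thm:main}, or whether Theorem~\ref{thm:variants}(b) holds for every interval $I$.

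The work closest to ours, after \cite{LNOS}, is that of Covi, Lassas, Nursultanov, Oksanen, Salo and Schotland \cite{CLNOSS} on the time-harmonic one-photon model. Their result for localized sources also assumes a visibility condition and uses all sources. Their far-field results need no such condition, but concern different data.

The anti-locality of square roots of Laplace-type operators goes back to Reeh and Schlieder \cite{RS}; see also \cite{SG,Masuda}. Ghosh, Salo and Uhlmann \cite{GSU} used this property to solve the fractional Calder\'on problem with arbitrary exterior sets. That problem was solved with one measurement in \cite{GRSU}, and with observations at one point in \cite{HL}. We borrow the use of anti-locality from these papers, whose data are linear and are taken outside the unknown region. Here the phase is lost, one photon is integrated out, and the density is unknown at the source and at the detectors. We handle this by designing a state whose tail is a positive function times $1+ix^1$, where $x^1$ is a Cartesian coordinate. Two consecutive Taylor coefficients of $\Lambda f$ then contain the Cauchy data of a harmonic function built from $V$.

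\section{Direct problem}\label{sec:direct}

In this section, we rewrite \eqref{model} in terms of $V=g^2\rho$ and compare it with the evolution of two independent photons. Let $H^\infty=\bigcap_kH^k$ and $V_j=V(x_j)$. For $v=(v_0,v_1,v_2,v_3)^T$, consider
\begin{equation}\label{system}
i\partial_tv=\mathcal Hv,\qquad
\mathcal H=\begin{bmatrix}
K_1+K_2&V_2&V_1&0\\
1&K_1+\Omega&0&V_1\\
1&0&K_2+\Omega&-V_2\\
0&1&-1&2\Omega
\end{bmatrix}.
\end{equation}

\begin{lemma}\label{l:direct}
The operator $-i\mathcal H$ generates a strongly continuous group on $H^k(\R^{2n};\mathbb C^4)$ for each integer $k\geq0$. If $v(0)\in H^\infty$, then $v\in C^\infty(\R;H^k)$ for all $k$, with Taylor series $\sum_j(-it)^j\mathcal H^jv(0)/j!$ at $t=0$. If $v(0)=(f,0,0,0)^T$ and $f=\check f$, then the solution of \eqref{model}--\eqref{initial} is $(\psi_2,\psi_1,a)=(v_0,2gv_2,g^2v_3)$.
\end{lemma}

\begin{proof}
The operator $\mathcal H$ is the sum of a diagonal Fourier multiplier with real symbol and an operator that is bounded on $H^k$. The first claim follows from the bounded perturbation theorem \cite[Ch.~III, Thm.~1.3]{EN}, and the second from $\mathcal HH^{k+1}\subset H^k$. The same argument gives uniqueness for \eqref{model}. The map
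\begin{equation}\label{exchange}
(v_0,v_1,v_2,v_3)\mapsto(\check v_0,\check v_2,\check v_1,-\check v_3)
\end{equation}
commutes with $\mathcal H$. Hence $v_1=\check v_2$ when $f=\check f$, and substitution gives \eqref{model}.
\end{proof}

\subsection{The auxiliary one-photon equation}
Set
\[
h=\begin{bmatrix}K&V\\1&\Omega\end{bmatrix},
\]
and let $E(t)$ be the upper left entry of $e^{-ith}$, which is defined as in Lemma~\ref{l:direct}. Its Taylor series is $\sum_j(-it)^jA_j/j!$, where $A_j$ is the upper left entry of $h^j$. Thus $A_j$ is the sum of all ordered products of factors $K$ and $\Omega^mV$, $m\geq0$, of total length $j$, where $K$ has length $1$ and $\Omega^mV$ has length $m+2$. In particular, $A_0=1$, $A_1=K$, $A_2=K^2+V$, and
\begin{equation}\label{Aj}
\begin{aligned}
A_3&=K^3+KV+VK+\Omega V,\\
A_4&=K^4+K^2V+KVK+VK^2+\Omega(KV+VK)+\Omega^2V+V^2.
\end{aligned}
\end{equation}
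A \emph{word} is a product $X$ of factors $K$ and $V$. Its weight $|X|$ is the number of factors $K$ plus twice the number of factors $V$.

\begin{lemma}\label{l:words}
Let $a,b\in C_0^\infty(\R^n)$ and $v(0)=(a\otimes b,0,0,0)^T$. The Taylor coefficient of $t^j$ in
\[
v_0(t)-E(t)a\otimes E(t)b
\]
is a linear combination of functions $Xa\otimes Yb$, where $X$ and $Y$ are words that both contain $V$, and $|X|+|Y|\leq j$.
\end{lemma}

\begin{proof}
Replacing the two minus signs in \eqref{system} by plus signs gives $\mathcal H_+=h\otimes1+1\otimes h$. The corresponding solution has first component $E(t)a\otimes E(t)b$.

The $(0,0)$ entries of $\mathcal H^j$ and $\mathcal H_+^j$ are sums over walks of length $j$ from $0$ to $0$ in the index set $\{0,1,2,3\}$. Index $0$ means that neither particle is an excited atom, and index $3$ that both are. The two sums differ only in walks that visit $3$. Along such a walk each particle is excited and de-excited at least once. Exciting the $k$th particle takes one step and gives a factor $\pm1$, and de-exciting it takes one step and gives a factor $\pm V_k$. Any other step gives a combination of $K_1$, $K_2$ and $\Omega$. Since operators in different variables commute, the claim follows.
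\end{proof}

\section{Anti-locality and short-time analysis}\label{sec:analysis}

In this section, we collect the properties of $K$ that we need and expand the measurement at $t=0$. We write points of $\R^n$ as $x=(x^1,x')$ and set $\partial_1=\partial/\partial x^1$. The standard basis vectors are $e_1,\dots,e_n$. Analytic always means real-analytic.

The operator $K^2=-\Delta$ is local. On the other hand, for $w\in C_0^\infty(\R^n)$,
\begin{equation}\label{kernel}
Kw(x)=-k_n\int\frac{w(y)}{|x-y|^{n+1}}\,dy,\qquad x\notin\supp w,
\end{equation}
with a constant $k_n>0$. Hence $Kw$ is analytic outside $\supp w$ and is $O(|x|^{-n-1})$ at infinity. Let $R$ be the Fourier multiplier with symbol $i\xi^1/|\xi|$. Taking Fourier transforms, we find that
\begin{equation}\label{riesz}
x^1Kw-K(x^1w)=Rw,\qquad KRw=\partial_1w.
\end{equation}

The next lemma is a routine variant of the proof of anti-locality by harmonic extension.

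\begin{lemma}\label{l:analytic}
Let $\mathcal O\subset\R^n$ be open and connected, and let $a$ and $b$ be analytic in $\mathcal O$. If $w\in H^\infty(\R^n)$ satisfies $w=a$ and $Kw=b$ in a non-empty open subset of $\mathcal O$, then $w=a$ and $Kw=b$ in $\mathcal O$.
\end{lemma}

\begin{proof}
The function $u(x,s)=e^{-sK}w(x)$ is harmonic for $s>0$ and smooth up to $s=0$, where its Cauchy data are $(w,-Kw)$. Let $G$ be the interior of the set of points of $\mathcal O$ where $w=a$ and $Kw=b$, and let $x_0\in\overline G\cap\mathcal O$. By the Cauchy--Kovalevskaya theorem, there is a harmonic function $u'$ in a ball centered at $(x_0,0)$ with Cauchy data $(a,-b)$ on $s=0$.

The difference $u-u'$ is harmonic in the upper half ball, and its Cauchy data vanish on a non-empty open part of the flat boundary. Its extension by zero across that part is weakly harmonic, and hence analytic. So $u=u'$ in the upper half ball, and $x_0\in G$. Thus $G$ is non-empty, open and closed in $\mathcal O$.
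\end{proof}

The case $a=b=0$, $\mathcal O=\R^n$ is \emph{anti-locality}: if $w$ and $Kw$ vanish in the same non-empty open set, then $w=0$. By mollification, this holds for $w\in H^s(\R^n)$ with any $s\in\R$; see also \cite[Thm.~1.2]{GSU}.

\begin{lemma}\label{l:Z}
Let $w_0,w_1,w_2\in C_0^\infty(\R^n)$ be supported in a compact set $\Gamma$, and let
\[
Z=Kw_0+x^1Kw_1+Rw_2.
\]
Then $Z$ is analytic in $\R^n\setminus\Gamma$, and $Z=O(|x|^{-n})$ at infinity. If $Z$ vanishes in a non-empty open subset of $\R^n\setminus\Gamma$, then
\[
\Delta(w_0+x^1w_1)=\partial_1(w_1+w_2)\quad\text{in }\R^n.
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{kernel} and \eqref{riesz}. By \eqref{riesz}, $Z=K(w_0+x^1w_1)+R(w_1+w_2)\in H^\infty$. Therefore $KZ=-\Delta(w_0+x^1w_1)+\partial_1(w_1+w_2)$, which vanishes outside $\Gamma$. Anti-locality gives $Z=0$, and hence $KZ=0$.
\end{proof}

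Next, we turn to the measurement. For $a\in C_0^\infty(\R^n)$ and $x\notin\supp a$, define
\[
L_a(t,x)=(-it)^{-1}E(t)a(x).
\]
Local operators applied to $a$ vanish at $x$. So \eqref{Aj} gives
\begin{equation}\label{L}
\begin{split}
L_a=Ka&-\frac{t^2}{6}\big(K^3a+K(Va)+VKa\big)\\
&+\frac{it^3}{24}\big(K(VKa)+\Omega K(Va)+\Omega VKa\big)+O(t^4).
\end{split}
\end{equation}
Let $\langle a,b\rangle_\chi=\int\chi a\bar b\,dx$, with associated seminorm $\|\cdot\|_\chi$. Let $p\in\{0,1\}$, where $p=1$ is allowed only if $\chi a=\chi b=0$, and define
\[
N_{ab}(t)=t^{-2p}\langle E(t)a,E(t)b\rangle_\chi .
\]
If $p=1$, then $E(t)a=-itKa+O(t^3)$ on $\{\chi>0\}$, and likewise for $b$. Hence $N_{ab}$ is smooth in both cases, and
\begin{equation}\label{N}
N_{ab}(t)=\begin{cases}
\langle a,b\rangle_\chi-it\big(\langle Ka,b\rangle_\chi-\langle a,Kb\rangle_\chi\big)+O(t^2),&p=0,\\
\langle Ka,Kb\rangle_\chi+O(t^2),&p=1.
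\end{cases}
\end{equation}
In particular, the Taylor coefficients of $N_{ab}$ of orders $0$ and $1$ do not depend on the medium.

\begin{lemma}\label{l:expansion}
Let $\phi,\psi\in C_0^\infty(\R^n)$ and $x\in W_1\setminus(\supp\phi\cup\supp\psi)$. Let $p=0$, or let $p=1$ and $\chi\phi=\chi\psi=0$. Then, for $f=\phi\otimes\psi+\psi\otimes\phi$,
\begin{equation}\label{expansion}
t^{-2-2p}\Lambda f(t,x)=|L_\phi|^2N_{\psi\psi}+|L_\psi|^2N_{\phi\phi}+2\Re\big(L_\phi\overline{L_\psi}N_{\psi\phi}\big)+O(t^4).
\end{equation}
For $f=\phi\otimes\phi$, the right-hand side is $|L_\phi|^2N_{\phi\phi}+O(t^4)$.
\end{lemma}

\begin{proof}
Restriction to $x_1=x$ is bounded from $H^k(\R^{2n})$ to $L^2(\R^n)$ for $k>n/2$, so we may restrict the Taylor expansion in Lemma~\ref{l:words}. Let $a,b\in\{\phi,\psi\}$. The only word of weight at most $2$ that contains $V$ is $V$ itself. Hence, for words containing $V$, we have $Xa(x)=0$ unless $|X|\geq3$, and $\|Yb\|_\chi=0$ unless $|Y|\geq2+p$. It follows that
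\[
\big\|v_0(t,x,\cdot)+it\big(L_\phi E(t)\psi+L_\psi E(t)\phi\big)\big\|_\chi=O(t^{5+p}).
\]
Since $\|E(t)b\|_\chi=O(t^p)$, squaring gives \eqref{expansion}. The case $f=\phi\otimes\phi$ follows by taking $\psi=\phi/2$.
\end{proof}

\section{Inverse problem}\label{sec:inverse}

In this section, we construct the state $f$ and prove Theorem~\ref{thm:main}. We begin with the factor $\phi$. Let $B$ be the open ball of radius $r$ centered at the origin. For $x\in B$, set
\[
\theta(x)=\int_{|x|^2}^{r^2}e^{-1/(r^2-s)}\,ds,\qquad
\eta(x)=e^{-1/(r^2-|x|^2)},\qquad
m(x)=\frac{4|x|^2}{(r^2-|x|^2)^2}.
\]
Extended by zero, $\theta$ is a non-negative radial function in $C_0^\infty(\R^n)$. Define
\begin{equation}\label{phi}
\phi=\phi_0+i\phi_1,\qquad \phi_0=-\Delta\theta,\qquad \phi_1=x^1\phi_0+\partial_1\theta .
\end{equation}
In $B$ we have $\phi_0=(2n-m)\eta$ and $\phi_1=x^1(2n-2-m)\eta$.

Let $\Theta=K\phi_0$. Since $R\phi_0=K\partial_1\theta$, the first identity in \eqref{riesz} gives
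\begin{equation}\label{Kphi}
K\phi_1=x^1\Theta,\qquad K\phi=(1+ix^1)\Theta\qquad\text{in }\R^n.
\end{equation}
Applying $-\Delta$ to \eqref{kernel} with $w=\theta$, we obtain
\begin{equation}\label{Theta}
\Theta(x)=3(n+1)k_n\int\frac{\theta(y)}{|x-y|^{n+3}}\,dy>0,\qquad x\notin\overline B.
\end{equation}
As $\theta$ is even, $\Theta(x)=M|x|^{-n-3}\big(1+O(|x|^{-2})\big)$ at infinity, with $M>0$.

The following lemma will determine the density on the support of $\phi$.

\begin{lemma}\label{l:source}
Let $A=\phi_0+x^1\phi_1$. If $w\in C^\infty(\R^n)$ is real-valued and $\Delta(wA)=\partial_1(w\phi_1)$ in $\R^n$, then $w=0$ in $B$.
\end{lemma}

\begin{proof}
Define $\omega(x)=\int_{-\infty}^{x^1}(wA)(s,x')\,ds$. Then
\[
\partial_1\omega=wA,\qquad \Delta\omega=w\phi_1.
\]
Thus $\omega$ is harmonic in the connected set $\R^n\setminus\overline B$. It vanishes for $x^1<-r$, and hence everywhere outside $B$. In $B$,
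\[
A=\big(1+(x^1)^2\big)\eta\sigma,\qquad \sigma=2n-m-\frac{2(x^1)^2}{1+(x^1)^2}.
\]
Along each radius of $B$, the function $\sigma$ decreases strictly from $2n$ to $-\infty$. Therefore $D=\{x\in B:\sigma>0\}$ is star-shaped, $\overline D\subset B$, $\partial D=\{\sigma=0\}$, and $\R^n\setminus\overline D$ is connected.

Let $b=\phi_1/A$ in $B\setminus\partial D$ and $b=0$ outside $B$. Since $m\to\infty$ at $\partial B$, the function $b$ is bounded near $\partial B$. So it is locally bounded in $\R^n\setminus\partial D$, and
\[
\Delta\omega=b\,\partial_1\omega\quad\text{in }\R^n\setminus\partial D.
\]
A smooth function that locally satisfies $|\Delta\omega|\leq C|\nabla\omega|$ in a connected open set, and vanishes in a non-empty open subset, vanishes identically \cite{Aron}. Hence $\omega=0$ in $\R^n\setminus\overline D$, and by continuity on $\partial D$. The strong maximum principle \cite[Thm.~3.5]{GT}, applied in relatively compact subdomains of $D$, shows that $\omega$ has no positive maximum or negative minimum in $D$. Thus $\omega=0$ and $wA=0$. As $A\neq0$ on a dense subset of $B$, the lemma follows.
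\end{proof}

We now place the state in $S$, distinguishing two cases. The problem is invariant under rigid motions of $\R^n$, so we may choose the Cartesian coordinates freely.

\emph{Diagonal case.} Suppose that $S$ contains a point $(z,z)$. Choose a ball $B$ with $\overline B\times\overline B\subset S$ and $W_1\not\subset\overline B$, such that either $\chi>0$ in $B$ or $\chi=0$ in $B$. Set $p=0$ in the first situation and $p=1$ in the second. Put the origin at the center of $B$, and let $f=\phi\otimes\phi$. In this case we use the conventions $\psi=0$ and $U_2=\varnothing$.

\emph{General case.} Choose open balls $U_1$ and $U_2$ with disjoint closures such that $U_1\times U_2\subset\Ssym$ and $W_1\not\subset\overline U_1\cup\overline U_2$. After shrinking and possibly interchanging them, we may assume that
\begin{equation}\label{p}
\text{either}\quad\chi>0\text{ in }U_2\quad(p=0),\qquad\text{or}\quad\chi=0\text{ in }U_1\cup U_2\quad(p=1).
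\end{equation}
Choose coordinates in which both centers lie on the axis $\R e_2$. We take $f=\phi\otimes\psi+\psi\otimes\phi$, where $B$ and $\psi$ are given by the next lemma.

\begin{lemma}\label{l:state}
There are a ball $B$ with $\overline B\subset U_1$, centered on $\R e_2$, and a real-valued $\psi\in C_0^\infty(U_2)$ with the following properties. Here the origin is moved to the center of $B$, and $\phi$ is given by \eqref{phi}.
\begin{enumerate}
\item[(i)] $N_{\psi\phi}(t)=O(t^2)$ for every medium.
\item[(ii)] $\int\psi\,dx\neq0$.
\item[(iii)] The functions $\int\psi\,dx^1$ and $\int x^1\psi\,dx^1$ of $x'$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T\mu=K(\chi\mu)-\chi K\mu$ if $p=0$, and $\mathcal T\mu=K(\chi K\mu)$ if $p=1$. The supports of $\phi$ and $\psi$ will be disjoint. So, by \eqref{N}, property (i) holds provided that
\begin{equation}\label{orth}
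\int\psi\,\mathcal T\phi_0\,dx=\int\psi\,\mathcal T\phi_1\,dx=0.
\end{equation}

We first choose $B$ so that no real linear combination $\mu$ of $\phi_0$ and $\phi_1$ satisfies $\mathcal T\mu=1$ in $U_2$. If $p=1$, any $B$ will do. Indeed, $w=\chi K\mu$ would satisfy $w=0$ and $Kw=1$ in $U_2$, and hence in $\R^n$ by Lemma~\ref{l:analytic}, which is absurd.

Let $p=0$. Take $B$ and $\varepsilon>0$ so that $B$ and $B+\varepsilon e_2$ have closures in $U_1$. Suppose that both choices fail, with functions $\mu$ and $\mu'$. By \eqref{Kphi},
\[
K\mu=l(x^1)\Theta(x),\qquad K\mu'=l'(x^1)\Theta(x-\varepsilon e_2),
\]
where $l$ and $l'$ are affine functions. In $U_2$ we have $K(\chi\mu)-1=\chi K\mu$ and $K(\chi\mu')-1=\chi K\mu'$. Therefore
\[
K\mu-K\mu'=K(\chi\mu')K\mu-K(\chi\mu)K\mu'
\]
in $U_2$, and by analyticity in $\R^n\setminus\overline U_1$. Put $x=\tau e_1+se_2$ with $\tau$ fixed, and let $s\to\infty$. The right-hand side is $O(s^{-2n-4})$, whereas the left-hand side is
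\[
Ms^{-n-3}\Big(l(\tau)-l'(\tau)-\frac{(n+3)\varepsilon}{s}\,l'(\tau)+O(s^{-2})\Big).
\]
Thus $l(\tau)=l'(\tau)=0$ for all $\tau$. Then $\mu=0$, contradicting $\mathcal T\mu=1$. So one of the two balls is admissible.

With this choice of $B$, the functional $\psi\mapsto\int\psi\,dx$ on the real functions in $C_0^\infty(U_2)$ is not a linear combination of the two functionals in \eqref{orth}. Hence some $\psi'$ satisfies \eqref{orth} and (ii).

Next, take an open box $J\times J'\subset U_2$, with $J\subset\R$, and real $\beta_0,\beta_1\in C_0^\infty(J)$ such that $\int s^k\beta_j(s)\,ds=\delta_{jk}$ for $j,k\in\{0,1\}$. Choose non-zero real $\gamma_0,\gamma_1\in C_0^\infty(J')$ with disjoint supports so that each product $\beta_j(x^1)\gamma_j(x')$ satisfies \eqref{orth}. This imposes only two linear conditions on each $\gamma_j$. The sum $\psi''$ of the two products satisfies \eqref{orth} and (iii), since the functions in (iii) are then $\gamma_0$ and $\gamma_1$. Finally, $\psi=\psi''+\delta\psi'$ has all three properties for small $\delta>0$.
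\end{proof}

In both cases $f\in\Csym(S)$ depends only on $S$, $W_1$ and $\chi$. We write
\[
\Psi=K\psi,\qquad \Gamma=\overline B\cup\overline U_2,\qquad \mathcal O=\R^n\setminus\Gamma,\qquad W=W_1\cap\mathcal O.
\]
The set $\mathcal O$ is connected, $W$ is non-empty, and no line parallel to $e_1$ meets both $\overline B$ and $\overline U_2$. The functions $\Theta$ and $\Psi$ are real-valued and analytic in $\mathcal O$.

Given two media, set $q=V-\tilde V$ and $q'=\Omega V-\tilde\Omega\tilde V$. For $a\in\{\phi,\psi\}$, it follows from \eqref{L} that
\begin{equation}\label{diffL}
|L_a|^2-|\tilde L_a|^2=-\frac{t^2}{3}P_a-\frac{t^3}{12}Q_a+O(t^4)\quad\text{in }\mathcal O,
\end{equation}
where
\[
P_a=\Re\big(\overline{Ka}\,K(qa)\big)+q|Ka|^2,\qquad
Q_a=\Im\Big(\overline{Ka}\,\big(K(qKa)+K(q'a)\big)\Big).
\]
Since $\psi$ is real-valued, $Q_\psi=0$. By \eqref{Kphi} and \eqref{riesz},
\begin{align}
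P_\psi&=\Psi K(q\psi)+q\Psi^2,\label{Ppsi}\\
P_\phi&=\Theta\big(K(q\phi_0)+x^1K(q\phi_1)\big)+q\big(1+(x^1)^2\big)\Theta^2,\label{Pphi}\\
Q_\phi&=\Theta\big(-R(q\Theta)+K(q'\phi_1)-x^1K(q'\phi_0)\big).\label{Qphi}
\end{align}
Let $\mathcal F$ be the real span of $|K\phi|^2$, $\Psi\Re K\phi$, $\Psi\Im K\phi$ and $\Psi^2$. By \eqref{Kphi}, it consists of the functions
\begin{equation}\label{F}
\Theta\big(c_1(K\phi_0+x^1K\phi_1)+(c_2+c_3x^1)K\psi\big)+c_4\Psi^2,\qquad c_j\in\R,
\end{equation}
all of which are analytic in $\mathcal O$.

\begin{lemma}\label{l:identities}
Assume \eqref{hyp}. Then there are $\beta\geq0$, $\gamma\in\R$ and $F_1,F_2\in\mathcal F$ such that, in $W$,
\begin{align}
P_\phi+\beta P_\psi&=F_1,\label{first}\\
Q_\phi+\gamma P_\phi&=F_2.\label{second}
\end{align}
\end{lemma}

\begin{proof}
Consider the general case. By \eqref{N},
\[
N_{\psi\psi}=\nu+\nu_1t+O(t^2),\qquad N_{\phi\phi}=\nu'+\nu_1't+O(t^2),
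\]
with real coefficients that are the same for both media. We have $\nu>0$. This is clear from \eqref{p} if $p=0$, and it follows from anti-locality if $p=1$. Moreover, $\nu'\geq0$, and \eqref{N} shows that $\nu'=0$ implies $\nu_1'=0$. So $\nu_1'=\kappa\nu'$ for some $\kappa\in\R$.

We subtract the expansions \eqref{expansion} for the two media. Recall that $L_a=Ka+O(t^2)$, that $N_{ab}-\tilde N_{ab}=O(t^2)$, and that $N_{\psi\phi}=O(t^2)$ by Lemma~\ref{l:state}(i). Using \eqref{hyp} and \eqref{diffL}, we obtain in $W$
\begin{multline*}
\Big(\frac{t^2}{3}P_\phi+\frac{t^3}{12}Q_\phi\Big)(\nu+\nu_1t)+\frac{t^2}{3}P_\psi\,\nu'(1+\kappa t)
=|K\phi|^2(N_{\psi\psi}-\tilde N_{\psi\psi})\\
+\Psi^2(N_{\phi\phi}-\tilde N_{\phi\phi})+2\Psi\Re\big((N_{\psi\phi}-\tilde N_{\psi\phi})K\phi\big)+O(t^4).
\end{multline*}
The functions $N_{ab}$ do not depend on $x$. Comparing the coefficients of $t^2$ and $t^3$, we see that
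\[
\nu P_\phi+\nu'P_\psi\qquad\text{and}\qquad \nu Q_\phi+4\nu_1P_\phi+4\kappa\nu'P_\psi
\]
agree in $W$ with elements of $\mathcal F$. The first gives \eqref{first}. Subtracting $4\kappa$ times the first from the second gives \eqref{second}.

In the diagonal case the computation is the same, with $N_{\phi\phi}$ in place of $N_{\psi\psi}$ and without the other terms.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume \eqref{hyp}. We show that $q$ vanishes in $\mathcal O$, in $U_2$ and in $B$, in this order.

\emph{Step 1: $q=0$ in $\mathcal O$.} Call a function on $W$ \emph{extendable} if it is the restriction of an analytic function on $\mathcal O$. By \eqref{kernel}, $Kw$ is extendable whenever $w\in C_0^\infty(\R^n)$ is supported in $\Gamma$. By \eqref{Ppsi}, \eqref{Pphi} and \eqref{first}, the function
\[
q\,\Big(\big(1+(x^1)^2\big)\Theta^2+\beta\Psi^2\Big)
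\]
is extendable. The factor multiplying $q$ is analytic and positive in $\mathcal O$ by \eqref{Theta}. Hence $q$ is extendable, and so is $P_\phi$. Now \eqref{second} and \eqref{Qphi} show that $w=R(q\Theta)\in H^\infty$ is extendable. The function $Kw=\partial_1(q\Theta)$ is extendable as well.

By Lemma~\ref{l:analytic}, $\partial_1(q\Theta)$ is analytic in $\mathcal O$. Since it has compact support, it vanishes in $\mathcal O$. Each point of $\mathcal O$ lies on a half-line that is parallel to $e_1$ and contained in $\mathcal O$. Therefore $q\Theta=0$, and thus $q=0$, in $\mathcal O$.

Before going on, we make an observation. Let $Z$ be as in Lemma~\ref{l:Z}, with the present $\Gamma$, and let $c\in\R$. Then
\begin{equation}\label{obs}
\Theta Z=c\Psi^2\ \text{ in }W\quad\Longrightarrow\quad Z=0\ \text{ in }W.
\end{equation}
In the diagonal case this holds because $\Psi=0$. In the general case the identity extends to $\mathcal O$ by analyticity. At infinity, $\Theta Z=O(|x|^{-2n-3})$, while $|x|^{n+1}\Psi\to-k_n\int\psi\,dx\neq0$ by Lemma~\ref{l:state}(ii). So $c=0$, and \eqref{obs} follows.

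\emph{Step 2: $q=0$ in $U_2$.} This step is needed only in the general case. Write $F_2$ in the form \eqref{F}. By Step 1, equation \eqref{second} reads $\Theta Z=c_4\Psi^2$, where $Z=Kw_0+x^1Kw_1+Rw_2$ and
\begin{align*}
w_0&=q'\phi_1+(\gamma q-c_1)\phi_0-c_2\psi,\\
w_1&=-q'\phi_0+(\gamma q-c_1)\phi_1-c_3\psi,\\
w_2&=-q\Theta.
\end{align*}
These functions are smooth and supported in $\Gamma$. By \eqref{obs} and Lemma~\ref{l:Z}, $\Delta(w_0+x^1w_1)=\partial_1(w_1+w_2)$. Let $q_2$ be the smooth function equal to $q$ in $\overline U_2$ and to zero elsewhere. Keeping the terms supported in $\overline U_2$, we obtain
\begin{equation}\label{step2}
\Delta\big((c_2+c_3x^1)\psi\big)=\partial_1(c_3\psi+q_2\Theta)\quad\text{in }\R^n.
\end{equation}
Integration in $x^1$ shows that $\int(c_2+c_3x^1)\psi\,dx^1$ is a harmonic function of $x'\in\R^{n-1}$. It has compact support, so it is zero. By Lemma~\ref{l:state}(iii), $c_2=c_3=0$. Now \eqref{step2} gives $q_2\Theta=0$, and $q_2=0$ by \eqref{Theta}.

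\emph{Step 3: $q=0$ in $B$.} We now know that $q$ is supported in $\overline B$. In particular, $P_\psi=0$ in $W$. Write $F_1$ in the form \eqref{F}, with new constants $c_j$. Equation \eqref{first} reads $\Theta Z=c_4\Psi^2$, where this time
\[
w_0=(q-c_1)\phi_0-c_2\psi,\qquad w_1=(q-c_1)\phi_1-c_3\psi,\qquad w_2=0.
\]
We apply \eqref{obs} and Lemma~\ref{l:Z} again, and keep the terms supported in $\overline B$. This gives
\[
\Delta\big((q-c_1)A\big)=\partial_1\big((q-c_1)\phi_1\big)\quad\text{in }\R^n.
\]
By Lemma~\ref{l:source}, $q=c_1$ in $B$. Since $q$ is continuous and vanishes on $\partial B$, we have $c_1=0$. Hence $V=\tilde V$ in $\R^n$.
\end{proof}

\appendix
\section{}\label{app}

In this appendix, we prove Theorem~\ref{thm:variants}. The two media have the same $g$ and $\Omega$, and $q=V-\tilde V$. The functions $\phi$ and $\psi$ are no longer those of Section~\ref{sec:inverse}. Parts (a) and (b) both reduce to the following lemma.

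\begin{lemma}\label{l:ratio}
Let $U$ be an open ball and $x_*\notin\overline U$. Let $\phi_*\in C_0^\infty(U)$ satisfy $K\phi_*(x_*)=1$. If
\[
L_\phi/L_{\phi_*}-\tilde L_\phi/\tilde L_{\phi_*}=O(t^4)\quad\text{at }x_*
\]
for all $\phi\in C_0^\infty(U)$, then $q=0$.
\end{lemma}

\begin{proof}
Suppose that $K\phi(x_*)=0$. At $x_*$, the functions $L_\phi$ and $\tilde L_\phi$ are then $O(t^2)$, while $L_{\phi_*}$ and $\tilde L_{\phi_*}$ are $1+O(t^2)$. Hence $L_\phi-\tilde L_\phi=O(t^4)$, and \eqref{L} gives $K(q\phi)(x_*)=K(qK\phi)(x_*)=0$. By linear algebra, there are constants $c_0$ and $c_1$ such that
\[
K(q\phi)(x_*)=c_0K\phi(x_*),\qquad K(qK\phi)(x_*)=c_1K\phi(x_*)
\]
for all $\phi\in C_0^\infty(U)$. The first identity and \eqref{kernel} show that $q=c_0$ in $U$. Thus the distribution
\[
\mu=(q-c_0)K\delta_{x_*}-c_1\delta_{x_*}\in H^{-n-1}(\R^n)
\]
vanishes in $U$. Since $K^2\phi(x_*)=0$, the second identity says that $K\mu=0$ in $U$. By anti-locality, $\mu=0$. Away from $x_*$ we have $K\delta_{x_*}=-k_n|x-x_*|^{-n-1}\neq0$. So $q\equiv c_0$, and $c_0=0$ because $q$ has compact support.
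\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
(a) Choose $U_1$, $U_2$ and $p$ as in \eqref{p}, with $x_*\notin\overline U_1\cup\overline U_2$. Choose a non-zero $\psi\in C_0^\infty(U_2)$ such that $L_\psi$ and $\tilde L_\psi$ are $O(t^4)$ at $x_*$. This imposes finitely many linear conditions. As before, $N_{\psi\psi}(0)=\tilde N_{\psi\psi}(0)>0$. By Lemma~\ref{l:expansion},
\[
|L_\phi|^2N_{\psi\psi}=|\tilde L_\phi|^2\tilde N_{\psi\psi}+O(t^4)\quad\text{at }x_*
\]
for every $\phi\in C_0^\infty(U_1)$. Fix $\phi_*\in C_0^\infty(U_1)$ with $K\phi_*(x_*)=1$. Polarization, used as in \cite{LNOS}, gives
\[
L_\phi\overline{L_{\phi_*}}N_{\psi\psi}=\tilde L_\phi\overline{\tilde L_{\phi_*}}\tilde N_{\psi\psi}+O(t^4).
\]
We divide by the same relation with $\phi=\phi_*$ and apply Lemma~\ref{l:ratio}.

(b) Let $t_0=|z-y_2|$ and $\xi=(z-y_2)/t_0$. Choose small balls $U_1\ni y_1$, $U_2\ni y_2$ and $W\subset W_1$, and an open interval $I'\subset I$ containing $t_0$, such that $U_1\times U_2\subset\Ssym$, $W\cap\overline U_1=\varnothing$, and
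\[
U_2+t\xi\subset\{\chi>0\}\setminus W\qquad\text{for }t\in I'.
\]
Fix a non-zero $\psi\in C_0^\infty(U_2)$, and set $\psi_\lambda(t,x)=e^{i\lambda(\xi\cdot x-t)}\psi(x-t\xi)$ for large $\lambda$. Since $0\leq|\lambda\xi+\zeta|-\lambda-\xi\cdot\zeta\leq|\zeta|^2/(2\lambda)$ for all $\zeta\in\R^n$, we have in $L^2$
\[
(i\partial_t-K)\psi_\lambda=O(\lambda^{-1}),\qquad i\partial_t\psi_\lambda=\lambda\psi_\lambda+O(1).
\]
For $\phi\in C_0^\infty(U_1)$, let $(a,b)^T=e^{-ith}(\phi,0)^T$, so that $a=E(t)\phi$, and define
\[
w=\big(a,\ \lambda^{-1}a,\ b,\ -\lambda^{-1}b\big)^T\otimes\psi_\lambda .
\]
Substitution in \eqref{system} shows that $(i\partial_t-\mathcal H)w=O(\lambda^{-1})$ in $L^2$, uniformly on bounded time intervals. By Duhamel's formula and the symmetry \eqref{exchange}, the state $f_\lambda=\phi\otimes\psi_\lambda(0)+\psi_\lambda(0)\otimes\phi$ produces
\[
v_0(t)=E(t)\phi\otimes\psi_\lambda(t)+\psi_\lambda(t)\otimes E(t)\phi+O(\lambda^{-1})\quad\text{in }L^2(\R^{2n}).
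\]
For $t\in I'$ the second term vanishes when $x_1\in W$. Thus, as $\lambda\to\infty$,
\[
\Lambda f_\lambda(t,\cdot)\to|E(t)\phi|^2\,\|\psi(\cdot-t\xi)\|_\chi^2\quad\text{in }L^1(W),
\]
and the last factor is positive. Hence $|E(t)\phi|=|\tilde E(t)\phi|$ in $W$ for all $t\in I'$ and $\phi\in C_0^\infty(U_1)$.

Fix $x_*\in W$ and $\phi_*\in C_0^\infty(U_1)$ with $K\phi_*(x_*)=1$. Two linear functionals with the same modulus are proportional, so
\begin{equation}\label{wronskian}
E(t)\phi(x_*)\,\tilde E(t)\phi_*(x_*)-\tilde E(t)\phi(x_*)\,E(t)\phi_*(x_*)=0,\qquad t\in I'.
\end{equation}
On $H^k$, the operators $e^{-itK}$ are contractions, strongly continuous for $\Im t\leq0$ and holomorphic for $\Im t<0$. By the Dyson series, $E(t)$ and $\tilde E(t)$ have the same continuity and holomorphy. The Schwarz reflection principle now shows that \eqref{wronskian} holds for all real $t$, and Lemma~\ref{l:ratio} applies.

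(c) Let $p=0$ if $\chi\phi\not\equiv0$, and $p=1$ otherwise. Then $N_{\phi\phi}(0)=\tilde N_{\phi\phi}(0)>0$. Write $\Phi=K\phi$. By anti-locality, $\Phi\neq0$ on a dense subset of $\R^n\setminus\supp\phi$. Fix a ball $W\subset W_1$ in which $\Phi$ has no zeros.

Let $X$ be a word containing $V$. Since $V=0$ on $W\cup\supp\phi$ and $K^2$ is local, $X\phi$ vanishes in $W$ unless $X$ begins and ends with an odd power of $K$. The only such word with $|X|\leq5$ is $KVK$, which has weight $4$. The proof of Lemma~\ref{l:expansion} therefore gives one more order:
\[
t^{-2-2p}\Lambda(\phi\otimes\phi)=|L_\phi|^2N_{\phi\phi}+O(t^5)\quad\text{in }W.
\]
Moreover, $(A_4-\tilde A_4)\phi=K(q\Phi)$ and $(A_5-\tilde A_5)\phi=\Omega K(q\Phi)$ in $W$, and the lower coefficients agree there. With $\kappa=K(q\Phi)/\Phi$, we obtain
\[
\frac{\tilde N_{\phi\phi}}{N_{\phi\phi}}=\frac{|L_\phi|^2}{|\tilde L_\phi|^2}+O(t^5)
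=1-\frac{t^3}{12}\Im\kappa+\frac{\Omega t^4}{60}\Re\kappa+O(t^5).
\]
The left-hand side does not depend on $x$, and $\Omega>0$. So $\kappa$ equals a constant $c$ in $W$. Then $q\Phi-c\phi$ and $K(q\Phi-c\phi)$ vanish in $W$, and anti-locality gives $q\Phi=c\phi$ in $\R^n$. Hence $q=0$ outside $\supp\phi$. On $\supp\phi$ we have $q=0$ by assumption.
\end{proof}

\end{document}
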